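\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\QED}{$\mathcal{QED}$.\bigskip}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Bootstrap Validity for a Test of Many Zero Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hill's theorem that the wild bootstrap max-test of $k\gg n$ zero restrictions in an iid linear regression is asymptotically correctly sized and consistent. The statistic and two bootstrap copies are handled together, so one expansion and one unconditional central limit theorem suffice. We prove that limit theorem by a single Lindeberg replacement, and the required anti-concentration bound by translating sets in Gaussian space. No Gaussian comparison inequality, score covariance estimate or conditional limit theory is needed. All four original covariate cases are covered. With $p\geq4$ covariate moments the admissible dimension increases from $o((n/\ln(n)^2)^{p/8})$ to $o(n^{(p-2)/4})$.
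\end{abstract}

\section{Introduction}

Applied regressions often have more candidate covariates than observations, and a first question is whether a large block of them matters once a few controls are included. De-biased Lasso methods answer it after fitting the full model under sparsity \citep{DBZ17}. \citet{Hill23}, building on \citet{GHM20}, answers it without fitting the full model and without sparsity.

Take iid observations $\{x_t,y_t\}_{t=1}^n$, where $x_t=[x_{\delta,t}',x_{\theta,t}']'$, and the linear projection
\begin{equation}\label{model}
y_t=\delta_0'x_{\delta,t}+\theta_0'x_{\theta,t}+\epsilon_t,\qquad E[x_t\epsilon_t]=0.
\end{equation}
The dimension of $\delta_0$ is fixed, while the dimension $k=k_n\geq2$ of $\theta_0$ may far exceed $n$. The null hypothesis is $H_0:\theta_0=0$. For each $i\leq k$, regress $y_t$ on $x_{(i),t}\equiv[x_{\delta,t}',x_{\theta,i,t}]'$, and let $\hat\theta_i$ be the last least squares coefficient. Given positive weights $\W_{n,i}$, Hill's statistic is
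\[
\T_n\equiv\max_{1\leq i\leq k}\bigl|\sqrt n\,\W_{n,i}\hat\theta_i\bigr|.
\]
His main theorem \citep[Theorem 3.4]{Hill23} says that a wild bootstrap p-value for $\T_n$ gives an asymptotically correctly sized and consistent test. We reprove it, along with the Gaussian approximation in his Theorem 2.5.

The only earlier proof we know is Hill's. It develops separate expansions and Gaussian approximations for the sample and bootstrap statistics, the latter conditionally on the data. It then joins them through weak convergence in probability \citep{GZ90}. The high dimensional limit theory is imported from \citet{CCK13}, and the supporting lemmas are proved in a supplement. Sharper limit theorems are now available \citep{CCK17,CCKK26,LM26}, but quoting one would only move the hard step elsewhere. Moreover, a direct use of the recent polynomial moment bound does not reach Hill's full range (Remark \ref{rm:moments}).

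Our argument differs in four ways. First, after the controls are partialled out \citep{FW33}, the sample statistic is the bootstrap statistic with every multiplier equal to one. A single scalar expansion therefore serves both, under either hypothesis.

Second, we stack the scores of the statistic and of two bootstrap copies. The result is an iid sum with uncorrelated blocks, so one central limit theorem makes the three statistics asymptotically iid. Correct size then follows from Chebyshev's inequality. Using two copies is the device of \citet{Hoeffding52} for permutation tests, developed for the bootstrap by \citet{BK19}. Here it removes the conditional theory entirely, including the usual comparison of Gaussian laws with different covariances.

Third, we prove one inequality for shifted Gaussian orthants and use it for every anti-concentration step. It is a coordinate-weighted form of the inequality of \citet{Nazarov03}; see \citet{CCK17N} for a detailed proof of the latter, and \citet{CCK15} and \citet{CCKK26} for bounds in terms of the expected maximum. The idea of moving outward along facet normals is Nazarov's. We translate whole cells, which needs no surface measure.

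Fourth, our Lindeberg replacement leaves unusually large observations in the sum, and the shift inequality removes them afterwards. Nothing has to be recentered or restandardized. Combining Lindeberg's method with a soft maximum follows \citet{Chatterjee05} and \citet{DZ20}, and the stability bound for the soft maximum's weights comes from \citet{CCK13}. Beyond elementary probability, we quote only the symmetrization bound (\ref{maxineq}).

Section \ref{sec:max} states the expansion and the joint Gaussian approximation, and Section \ref{sec:boot} gives the main theorem. Section \ref{sec:end} concludes. The assumptions and all proofs are in the appendix.

\medskip
For vectors, $|\cdot|_p$ is the $l_p$-norm, $|\cdot|=|\cdot|_1$, and inequalities are coordinatewise. A scalar added to a vector is added to each coordinate. We write $\|\cdot\|_p$ for the $L_p$-norm, $I(\cdot)$ for an indicator, and $E_n$ for the average over $t=1,\dots,n$. The constant $K\in(0,\infty)$ depends only on the constants in our assumptions and can change at each appearance. Throughout,
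\[
L\equiv\ln(6kn),\qquad \M_n\equiv E\Bigl[\max_{i\leq k}|x_{(i),t}|^4\Bigr],\qquad r_n\equiv\sqrt{\ln(k)\M_n/n}.
\]

\section{Max-Test and Its Bootstrap Copies}\label{sec:max}

Let $e_t$ be the residual from the population projection of $y_t$ on $x_{\delta,t}$. Write the corresponding residual of $x_{\theta,i,t}$ as $h_is_{i,t}$, where $h_i>0$ and $E[s_{i,t}^2]=1$, and put $s_t\equiv[s_{i,t}]_{i=1}^k$. Let $\theta_i^*$ be the population counterpart of $\hat\theta_i$. Assumption \ref{as}, stated in Appendix \ref{app:as}, is maintained in all results about the regression.

\begin{lemma}\label{lm:ident}
We have $h_i\theta_i^*=E[e_ts_{i,t}]$. Moreover, $\theta_0=0$ if and only if every $\theta_i^*=0$, and in that case $e_t=\epsilon_t$.
\end{lemma}

Let $\hat e_t$ be the least squares residual of $y_t$ on $x_{\delta,t}$. Draw iid $N(0,1)$ multipliers $\{\eta_{j,t}:j\geq1,\,t\leq n\}$ independently of the sample, and set $\eta_{0,t}\equiv1$. Let $\hat\theta_{j,i}$ be the last coefficient in the regression of $(y_t-\hat e_t)+\eta_{j,t}\hat e_t$ on $x_{(i),t}$. Define
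\[
\T_{n,j}\equiv\max_{i\leq k}\bigl|\sqrt n\,\W_{n,i}\hat\theta_{j,i}\bigr|,\qquad
S_j\equiv\frac1{\sqrt n}\sum_{t=1}^n\eta_{j,t}e_ts_t,\qquad j\geq0.
\]
Thus $\T_{n,0}=\T_n$, and $\T_{n,1},\T_{n,2},\dots$ are Hill's bootstrap statistics.

\subsection{Joint Gaussian Approximation}

We need only two covariate cases:
\begin{equation}\label{cases}
\begin{array}{lll}
\text{(E)}&\max_iE\exp\{|x_{(i),t}|^4/K\}\leq K,&\ln(k)=o(n^{1/7});\\[4pt]
\text{(P)}&\max_iE|x_{(i),t}|^p\leq K\text{ for a fixed }p\geq4,&k=o(n^{(p-2)/4}).
\end{array}
\end{equation}
Hill's cases $(i)$--$(iii)$ take $|x_{(i),t}|^4$ to be bounded, sub-Gaussian or sub-exponential, with $\ln(k)=o(n^{1/7})$. Each implies (E). His case $(iv)$ takes $p\geq4$ bounded moments with $k=o((n/\ln(n)^2)^{p/8})$. It implies (P) because $p/8\leq(p-2)/4$.

Write $w_i\equiv\W_i/h_i$, where $\W_i$ is the limit of $\W_{n,i}$ in Assumption \ref{as}.c.

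\begin{lemma}\label{lm:expand}
Let (E) or (P) hold. For each $j\geq0$, whether or not $H_0$ is true,
\[
\T_{n,j}=\max_{i\leq k}w_i|S_{j,i}|+O_p(r_n)\,(1+|S_j|_\infty),\qquad
|S_j-E[S_j]|_\infty=O_p(\sqrt n\,r_n).
\]
\end{lemma}

Next is the shift inequality. The covariance matrix may be singular.

\begin{lemma}\label{lm:shift}
Let $Z\in\mathbb R^m$ be centered Gaussian with unit variances. For all $c,v\in\mathbb R^m$,
\[
\bigl|P(Z\leq c+v)-P(Z\leq c)\bigr|\leq\Gamma(v)\equiv E\Bigl[\max_{l\leq m}|v_lZ_l|\Bigr].
\]
\end{lemma}

Under $H_0$ we have $E[\epsilon_t^2|x_t]=\sigma^2$. Since $E[\eta_{j,t}\eta_{j',t}]=I(j=j')$, the vectors $S_0,S_1,S_2$ are then centered and mutually uncorrelated, each with covariance $\sigma^2E[s_ts_t']$. Accordingly, let $Z_0,Z_1,Z_2$ be independent $N(0,E[s_ts_t'])$ vectors, and form the $6k$-vectors
\[
U\equiv\sigma^{-1}(S_0,-S_0,S_1,-S_1,S_2,-S_2),\qquad Z\equiv(Z_0,-Z_0,Z_1,-Z_1,Z_2,-Z_2).
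\]
They have the same covariance matrix, with unit diagonal.

\begin{theorem}\label{th:clt}
Under $H_0$ and (E) or (P), $\sup_{c\in\mathbb R^{6k}}|P(U\leq c)-P(Z\leq c)|\to0$.
\end{theorem}

Together these results show that the statistic and its copies are asymptotically iid. Define $G_n(z)\equiv P(\sigma\max_{i\leq k}w_i|Z_{0,i}|\leq z)$.

\begin{theorem}\label{th:joint}
Under $H_0$ and (E) or (P),
\[
\sup_{z_0,z_1,z_2}\bigl|P(\T_{n,0}\leq z_0,\ \T_{n,1}\leq z_1,\ \T_{n,2}\leq z_2)-G_n(z_0)G_n(z_1)G_n(z_2)\bigr|\to0.
\]
\end{theorem}

\begin{remark}
The last diagonal entry of $(E[x_{(i),t}x_{(i),t}'])^{-1}$ is $h_i^{-2}$. Letting $z_1,z_2\to\infty$ therefore gives Theorem 2.5.a of \citet{Hill23}, uniformly in $z_0$. If the data law is fixed and $k\to\infty$, then $G_n(z)$ converges to $P(\sigma\sup_{i\geq1}w_i|Z_{0,i}|\leq z)$ by monotonicity in $k$. This is his limit law, in which the supremum may be infinite.
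\end{remark}

\begin{remark}\label{rm:moments}
The error need not be independent of the covariates, so when $p=4$ the scores may have only $8/3$ moments. For example, let $x$ have four moments and no more. Given $x$, let $\epsilon$ equal $\pm(1+x^2)$ with probability $(1+x^2)^{-2}/2$ each, and zero otherwise. Then $E[\epsilon^2|x]=1$ and $E[\epsilon^4]<\infty$, but $E|\epsilon x|^q=\infty$ for $q>8/3$. Bounds that use third or fourth score moments do not apply directly. The polynomial envelope bound of \citet{CCKK26}, with $q=8/3$ and an envelope of order $k^{1/4}$, in general requires $k=o(\sqrt n/\ln(n)^5)$. Hill's range is $o(\sqrt n/\ln(n))$, and ours is $o(\sqrt n)$.
\end{remark}

\section{Parametric Bootstrap}\label{sec:boot}

The p-value from $\R_n$ bootstrap draws is
\[
\tilde p_n\equiv\frac1{\R_n}\sum_{j=1}^{\R_n}I(\T_{n,j}>\T_n).
\]
A \emph{fixed alternative} $H_1$ means that the law of $(y_t,x_{\delta,t},x_{\theta,1,t},x_{\theta,2,t},\dots)$ does not vary with $n$, that $k\to\infty$, and that $\theta_0\neq0$ in (\ref{model}) for some $n$. The main theorem follows.

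\begin{theorem}\label{th:main}
Let Assumption \ref{as} and (E) or (P) hold, let $\R_n\to\infty$, and fix $\alpha\in(0,1)$.

\smallskip\noindent
$a.$ Under $H_0$, $P(\tilde p_n<\alpha)\to\alpha$.

\smallskip\noindent
$b.$ Under $H_1$, and more generally whenever $\max_{i\leq k}\W_i|\theta_i^*|/r_n\to\infty$, we have $\T_n\overset{p}{\to}\infty$ and $P(\tilde p_n<\alpha)\to1$.
\end{theorem}

\begin{remark}
This contains Theorems 3.4 and 2.5.b of \citet{Hill23}. Part $b$ also covers data generated from the first $k\to\infty$ terms of a fixed absolutely summable sequence $\{\theta_{0,i}\}$, provided the limiting signal $g_t\equiv\sum_i\theta_{0,i}h_is_{i,t}$ is not zero. Indeed $h_i\theta_i^*\to E[g_ts_{i,t}]$, and these limits cannot all vanish when $E[g_t^2]>0$.
\end{remark}

\begin{remark}
As in the original theorem, $\inf_i\W_i=0$ is allowed, so the weighted Gaussian coordinates may have variances tending to zero. \citet{Vijaykumar26} gives density bounds for such maxima. The weaker bound (\ref{anti}) is enough here, and follows from Lemma \ref{lm:shift}.
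\end{remark}

\section{Conclusion}\label{sec:end}

Validity of the bootstrapped max-test reduces to a partialling-out identity and one central limit theorem for an iid sum. That theorem needs only a Taylor expansion and a Gaussian change of variables. We have not tried to improve the exponent $1/7$ in case (E), for which the finer methods cited in the introduction are the natural tools.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Appendix}

\subsection{Assumptions}\label{app:as}

The data law may depend on $n$, provided the following hold for all large $n$.

\begin{assumption}\label{as}\mbox{}\\
$a.$ $(x_t,y_t)$ are iid over $t$, $\|y_t\|_4\leq K$, and the coefficients in (\ref{model}) are unique. Under $H_0$, $E[\epsilon_t^2|x_t]=\sigma^2$ almost surely for a constant $\sigma^2\geq1/K$.

\smallskip\noindent
$b.$ For every $i\leq k$, the smallest eigenvalue of $E[x_{(i),t}x_{(i),t}']$ is at least $1/K$.

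\smallskip\noindent
$c.$ The weights are functions of the sample, and $\max_{i\leq k}|\W_{n,i}-\W_i|=O_p(r_n)$ for constants $\W_i\in(0,K]$ that do not depend on $n$.
\end{assumption}

\begin{remark}
Part $c$ is the weight condition in Hill's theorem. Parts $a$ and $b$ follow from his Assumption 1.a--c in each covariate case. In particular, he bounds $|\delta_0|$, $|\theta_0|$ and $\|\epsilon_t\|_4$, so Minkowski's inequality bounds $\|y_t\|_4$. His Assumption 1.d on sample eigenvalues is not needed. The proof of Lemma \ref{lm:expand} shows that all the estimators exist with probability tending to one, and we set them to zero otherwise.
\end{remark}

\subsection{Proofs of Main Results}

We begin with some routine bounds. By Assumption \ref{as}.a,b and (\ref{cases}), the coefficients in the projections on $x_{\delta,t}$ are bounded, and
\begin{equation}\label{basic}
1/K\leq h_i\leq K,\qquad|s_{i,t}|\leq K|x_{(i),t}|,\qquad\|e_t\|_4\leq K,\qquad\M_n\geq1/K.
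\end{equation}
Jensen's inequality gives $\M_n\leq KL$ under (E). Under (P) it gives $\M_n\leq Kk^{4/p}\leq Kn^{1-2/p}$, and there $L\leq K\ln(n)$. In both cases, therefore,
\begin{equation}\label{rate}
r_n^2L^3\leq\M_nL^4/n\to0.
\end{equation}

Let $Z$ be centered Gaussian with $m\leq6k$ unit variance coordinates. By Jensen's inequality,
\begin{equation}\label{gauss}
Ee^{|Z|_\infty/\sqrt L}\leq\bigl(Ee^{\sqrt L|Z|_\infty}\bigr)^{1/L}\leq(2me^{L/2})^{1/L}\leq K,
\end{equation}
so $E|Z|_\infty\leq K\sqrt L$. The function $\Gamma$ in Lemma \ref{lm:shift} is a norm, and it satisfies
\begin{equation}\label{Gamma}
\Gamma(v)\leq K\sqrt L\,|v|_\infty,\qquad\Gamma(v)\leq\Bigl(\sum\nolimits_lE|v_lZ_l|^p\Bigr)^{1/p}\leq K|v|_p.
\end{equation}

Finally, for iid vectors $\xi_t\in\mathbb R^k$, symmetrization and Hoeffding's lemma give Nemirovski's inequality \citep[Lemma 14.24]{BvdG11}, which Hill also uses:
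\begin{equation}\label{maxineq}
E\bigl|E_n[\xi_t]-E[\xi_t]\bigr|_\infty\leq\bigl(8\ln(2k)\,E|\xi_t|_\infty^2/n\bigr)^{1/2}.
\end{equation}

\medskip\noindent
\textbf{Proof of Lemma \ref{lm:ident}.}
The variables $(x_{\delta,t},s_{i,t})$ span the same space as $x_{(i),t}$, and $s_{i,t}$ is orthogonal to $x_{\delta,t}$. Hence $h_i\theta_i^*=E[y_ts_{i,t}]=E[e_ts_{i,t}]$. These numbers all vanish exactly when $E[e_tx_t]=0$. By uniqueness in (\ref{model}), that holds exactly when $\theta_0=0$, and then $e_t=\epsilon_t$. \QED

\noindent
\textbf{Proof of Lemma \ref{lm:expand}.}
We drop the index $t$. All orders below are uniform in $i$. Let $\hat a_i$ and $\hat b$ be the least squares coefficients of $s_i$ and $e$ on $x_\delta$. Put $\hat s_i\equiv s_i-\hat a_i'x_\delta$, and note that $\hat e=e-\hat b'x_\delta$. Partialling out $x_\delta$ gives
\[
h_i\hat\theta_{j,i}=E_n[\eta_j\hat e\hat s_i]\big/E_n[\hat s_i^2].
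\]
By (\ref{basic}), the families $\{s_i^2\}_i$, $\{\eta_js_ix_\delta\}_i$ and $\{\eta_jes_i\}_i$ have envelopes with second moment at most $K\M_n$. By (\ref{maxineq}), their sample means are within $O_p(r_n)$ of their expectations. For the third family this is the second claim. For the first two families the expectations are $1$ and $0$, including when $j=0$.

Since $E[\eta_jex_\delta]=0$, Chebyshev's inequality gives $E_n[\eta_jex_\delta]=O_p(n^{-1/2})$. It also shows that $E_n[\eta_jx_\delta x_\delta']$ and $(E_n[x_\delta x_\delta'])^{-1}$ are $O_p(1)$. Taking $j=0$ yields $\hat a_i=O_p(r_n)$ and $\hat b=O_p(n^{-1/2})$. Therefore
\begin{align*}
E_n[\hat s_i^2]&=E_n[s_i^2]-\hat a_i'E_n[s_ix_\delta]=1+O_p(r_n),\\
E_n[\eta_j\hat e\hat s_i]-E_n[\eta_jes_i]&=\hat a_i'E_n[\eta_jx_\delta x_\delta']\hat b-\hat a_i'E_n[\eta_jex_\delta]-\hat b'E_n[\eta_js_ix_\delta]=O_p(r_n/\sqrt n).
\end{align*}
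With Assumption \ref{as}.c and $r_n\to0$, this gives
\[
\sqrt n\,\W_{n,i}\hat\theta_{j,i}=\{w_i+O_p(r_n)\}\{S_{j,i}+O_p(r_n)\}.
\]
The first claim follows because $w_i\leq K$. \QED

\noindent
\textbf{Proof of Lemma \ref{lm:shift}.}
By monotonicity of $c\mapsto P(Z\leq c)$, it suffices to treat $v\geq0$ and arbitrary $c$. Write $Z_l=a_l'g$, where $g$ is a standard normal vector and $|a_l|_2=1$. Partition the set of $g$ on which $Z\not\leq c$ into cells $C_1,\dots,C_m$, according to the first index $l$ that maximizes $a_l'g-c_l$.

Adding $v_la_l$ to $g$ raises $Z_l$ by $v_l$, and raises no other coordinate by more. Hence $C_l+v_la_l\subseteq C_l\cap\{Z_l>c_l+v_l\}$. The translated cells are thus disjoint and lie in $\{Z\not\leq c+v\}$. A change of variables and $e^{-u}\geq1-u$ give
\[
P(Z\not\leq c+v)\geq\sum_lE\bigl[I(g\in C_l)e^{-v_lZ_l-v_l^2/2}\bigr]\geq P(Z\not\leq c)-\Gamma(v)-|v|_\infty^2/2.
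\]
Apply this to $M$ successive shifts by $v/M$ and add. The result is $0\leq P(Z\leq c+v)-P(Z\leq c)\leq\Gamma(v)+|v|_\infty^2/(2M)$. Let $M\to\infty$. \QED

\noindent
\textbf{Proof of Theorem \ref{th:clt}.}
Write $U=\sum_tv_t$, where $v_t\equiv\epsilon_t\zeta_t/\sqrt n$ and $\zeta_t$ has coordinates $\pm\eta_{j,t}s_{i,t}/\sigma$. Realize $Z=\sum_tY_t$, where the $Y_t$ are iid copies of $Z/\sqrt n$, independent of the sample and multipliers. Fix $\gamma\in(0,1)$ and define
\[
\phi\equiv\frac{L^{3/2}}\gamma,\qquad\lambda\equiv\frac\phi{\sqrt n},\qquad\chi_t\equiv I(\phi|v_t|_\infty>1),\qquad\omega\equiv E[\chi_t],\qquad V\equiv\sum_t\chi_tv_t.
\]
Note that $\lambda\sqrt L\to0$. We compare $U$ with $Z+V$, and then remove $V$. Constants $K$ do not depend on $\gamma$ or $c$.

\medskip\noindent
\textbf{Step 1 (moments).}
Let $q=3$ under (E) and $q=8/3$ under (P). Homoscedasticity gives $E[\epsilon_t^2|\zeta_{l,t}|^r]=\sigma^2E|\zeta_{l,t}|^r$ for every $r>0$. Apply H\"older's inequality to $|\epsilon\zeta|^3=(\epsilon^4)^{1/2}(\epsilon^2\zeta^6)^{1/2}$ under (E), and to $|\epsilon\zeta|^{8/3}=(\epsilon^4)^{1/3}(\epsilon^2\zeta^4)^{2/3}$ under (P). Since $Y_{l,t}\sim N(0,1/n)$, we obtain
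\begin{equation}\label{mom}
\|\phi v_{l,t}\|_q+\|\phi Y_{l,t}\|_q\leq K\lambda.
\end{equation}
Under (E), a union bound gives $P(|s_t|_\infty^4>KL)\leq n^{-2}$ for $K$ large enough. Markov's inequality for the fourth power of $|\epsilon_t|\max_{j\leq2}|\eta_{j,t}|$ then yields
\begin{equation}\label{omegaE}
n\omega\leq1/n+Kn\lambda^4L=1/n+K\gamma^{-4}L^7/n\to0.
\end{equation}
Under (P), put $d_n\equiv n^{(p-2)/4}$, so that $k=o(d_n)$ and
\begin{equation}\label{vp}
|v_{l,t}|^p=\bigl(n^{-1/4}|\epsilon_t|\bigr)^{p-2}\,\frac{\epsilon_t^2|\zeta_{l,t}|^p}{nd_n},\qquad E\bigl[\epsilon_t^2|\zeta_{l,t}|^p\bigr]\leq K.
\end{equation}
Splitting on the event $|\epsilon_t|>n^{1/4}$ and using Markov's inequality gives
\begin{equation}\label{omegaP}
n\omega\leq E[\epsilon_t^4]+K\phi^pk/d_n\leq K\phi^p.
\end{equation}

\medskip\noindent
\textbf{Step 2 (smoothing).}
Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
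\[
F(x)\equiv\ln\sum_le^{\phi(x_l-c_l)},\qquad f(x)\equiv\psi(F(x)/L),\qquad\pi_l(x)\equiv e^{\phi(x_l-c_l)-F(x)}.
\]
Since $0\leq F(x)-\phi\max_l(x_l-c_l)\leq L$,
\begin{equation}\label{sandwich}
I(x\leq c)\leq f(x)\leq I\bigl(x\leq c+2\gamma/\sqrt L\bigr).
\end{equation}
The first three derivatives of $\tau\mapsto F(x+\tau v)$ are the mean, variance and third central moment of the numbers $\phi v_l$ under the probabilities $\pi_l(x+\tau v)$. The chain rule and Lyapunov's inequality therefore give
\[
\Bigl|\frac{d^r}{d\tau^r}f(x+\tau v)\Bigr|\leq\frac KL\sum_l\pi_l(x+\tau v)|\phi v_l|^r,\qquad r=1,2,3.
\]
In particular, $f$ is $(K\phi/L)$-Lipschitz for $|\cdot|_\infty$. Also $\pi_l(x+\tau v)\leq e^{2\phi|v|_\infty}\pi_l(x)$ for $\tau\in[0,1]$. For fixed $x$, write $f(x+v)=f(x)+Q(v)+\rho(v)$, where $Q$ collects the linear and quadratic Taylor terms. Then
\begin{equation}\label{taylor}
|Q(v)|\leq\frac KL\sum_l\pi_l(x)\bigl(|\phi v_l|+|\phi v_l|^2\bigr),\qquad
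|\rho(v)|\leq\frac KLe^{2\phi|v|_\infty}\sum_l\pi_l(x)|\phi v_l|^3.
\end{equation}

\medskip\noindent
\textbf{Step 3 (replacement).}
Fix $x$ and drop the index $t$. The first two moments of $v$ and $Y$ agree, so $E[Q(v)-Q(Y)]=0$. Separating $\chi=0$ from $\chi=1$ gives
\begin{align*}
E[f(x+v)-f(x+\chi v+Y)]={}&E[(1-\chi)\{\rho(v)-\rho(Y)\}]-E[\chi\{Q(v)-Q(Y)\}]\\
&+E[\chi\{f(x+v)-f(x+v+Y)\}].
\end{align*}
We bound the three terms in turn, recalling that the $\pi_l(x)$ are non-random and sum to one.

On $\chi=0$ we have $e^{2\phi|v|_\infty}|\phi v_l|^3\leq e^2|\phi v_l|^q$. For large $n$, the Cauchy--Schwarz inequality and (\ref{gauss}) give $E[e^{2\phi|Y|_\infty}|\phi Y_l|^3]\leq K\lambda^3\leq K\lambda^q$. By (\ref{mom}) and (\ref{taylor}), the first term is at most $K\lambda^q/L$ in absolute value.

For $u=\phi v_l$ or $u=\phi Y_l$, the bound $u^2\leq|u|+|u|^q$, H\"older's inequality and (\ref{mom}) give $E[\chi(|u|+u^2)]\leq K(\lambda\omega^{1-1/q}+\lambda^q)$. So the second term is at most $K(\lambda\omega^{1-1/q}+\lambda^q)/L$.

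The third term is at most $K\lambda\omega\sqrt L/L$, because $f$ is Lipschitz and $Y$ is independent of $\chi$.

Now replace $v_t$ by $\chi_tv_t+Y_t$ for one $t$ at a time, conditioning on the other summands. This yields, uniformly in $c$,
\begin{equation}\label{swap}
|Ef(U)-Ef(Z+V)|\leq\frac{Kn}L\bigl(\lambda^q+\lambda\omega^{1-1/q}+\lambda\omega\sqrt L\bigr)\to0.
\end{equation}
Indeed, under (E) the three terms are $O((L^7/n)^{1/2})$, $O((L^3/n)^{1/6})$ and $O(L/\sqrt n)$ by (\ref{omegaE}). Under (P) they are at most $n^{-1/3}$, $n^{-1/8}$ and $n^{-1/2}$ times powers of $\ln(n)$, by (\ref{omegaP}).

\medskip\noindent
\textbf{Step 4 (large observations).}
We claim that $\Gamma(V)\overset p\to0$. Under (E), $P(V\neq0)\leq n\omega\to0$.

Under (P), write $V=V^{(1)}+V^{(2)}$, where $V_l^{(1)}$ is a summand $\chi_tv_{l,t}$ of largest absolute value. At most $J\equiv\sum_t\chi_t$ summands are nonzero. Each remaining summand is bounded in absolute value by the geometric mean of the two largest absolute values. Hence
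\[
|V^{(1)}|_p^p\leq\sum_l\sum_t|v_{l,t}|^p,\qquad
|V^{(2)}|_\infty\leq J\Bigl(\sum_l\sum_{t\neq t'}|v_{l,t}|^p|v_{l,t'}|^p\Bigr)^{1/(2p)}.
\]
We have $\max_t\epsilon_t^4\leq\sum_t\epsilon_t^4=O_p(n)$. By (\ref{vp}), independence over $t$ and Markov's inequality, the two displayed sums are therefore $O_p(k/d_n)=o_p(1)$ and $O_p(k/d_n^2)=o_p(1/d_n)$. Also $J=O_p(\phi^p)$ by (\ref{omegaP}). Using both bounds in (\ref{Gamma}), and $L\leq K\ln(n)$,
\[
\Gamma(V)\leq K|V^{(1)}|_p+K\sqrt L\,|V^{(2)}|_\infty=o_p(1)+o_p\bigl(\sqrt L\,\phi^pd_n^{-1/(2p)}\bigr)=o_p(1).
\]

To finish, recall that $Z$ and $V$ are independent. Use (\ref{sandwich}) and (\ref{swap}), then Lemma \ref{lm:shift} given $V$, together with (\ref{Gamma}):
\begin{align*}
P(U\leq c)&\leq P\bigl(Z+V\leq c+2\gamma/\sqrt L\bigr)+o(1)\\
&\leq P(Z\leq c)+K\gamma+E[\min\{1,\Gamma(V)\}]+o(1)=P(Z\leq c)+K\gamma+o(1),
\end{align*}
uniformly in $c$. Building $f$ from $c-2\gamma/\sqrt L$ instead gives $P(U\leq c)\geq P(Z\leq c)-K\gamma-o(1)$ in the same way. Let $n\to\infty$ and then $\gamma\to0$. \QED

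\noindent
\textbf{Proof of Theorem \ref{th:joint}.}
By Theorem \ref{th:clt}, the claim holds with $\max_iw_i|S_{j,i}|$ in place of $\T_{n,j}$. That theorem and (\ref{gauss}) also give $|S_j|_\infty=O_p(\sqrt L)$. Lemma \ref{lm:expand} and (\ref{rate}) then give $\T_{n,j}-\max_iw_i|S_{j,i}|=o_p(1/L)$. It therefore suffices to show, for each $\gamma\in(0,1)$, that
\begin{equation}\label{anti}
\sup_z\{G_n(z+\gamma/L)-G_n(z)\}\leq K\sqrt\gamma+o(1).
\end{equation}
If $z\leq\sqrt\gamma$, then $G_n(z+\gamma/L)\leq P(\sigma w_1|Z_{0,1}|\leq2\sqrt\gamma)\leq K\sqrt\gamma$, since $\W_1>0$ is fixed.

If $z>\sqrt\gamma$, put $c_i\equiv z/(\sigma w_i)$. Then $\sigma w_i|Z_{0,i}|\leq z+\gamma/L$ implies $|Z_{0,i}|\leq c_i(1+\sqrt\gamma/L)$, and hence $|Z_{0,i}|\leq c_i+|Z_{0,i}|\sqrt\gamma/L$. Outside an event of probability at most $2ke^{-2L}\to0$ we have $|Z_0|_\infty\leq2\sqrt L$. Thus
\[
G_n(z+\gamma/L)\leq P\bigl(|Z_{0,i}|\leq c_i+2\sqrt{\gamma/L}\text{ for all }i\bigr)+o(1)\leq G_n(z)+K\sqrt\gamma+o(1),
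\]
by Lemma \ref{lm:shift} for $(Z_0,-Z_0)$ and (\ref{Gamma}). \QED

\noindent
\textbf{Proof of Theorem \ref{th:main}.}

\medskip\noindent
\textbf{Claim (a).}
Let $\hat G(z)\equiv\R_n^{-1}\sum_{j=1}^{\R_n}I(\T_{n,j}\leq z)$, so that $\tilde p_n=1-\hat G(\T_n)$. The bootstrap statistics are exchangeable. By Theorem \ref{th:joint}, uniformly in $z$,
\[
E\bigl[\{\hat G(z)-G_n(z)\}^2\bigr]\leq\frac1{\R_n}+\Bigl|E\prod_{j=1}^2\{I(\T_{n,j}\leq z)-G_n(z)\}\Bigr|\to0.
\]
Fix $0<\gamma<\min\{\alpha,1-\alpha\}$. Since $G_n$ is continuous, there are non-random $z_n^\pm$ with $G_n(z_n^\pm)=1-\alpha\pm\gamma$. By Chebyshev's inequality, $\hat G(z_n^-)<1-\alpha<\hat G(z_n^+)$ with probability tending to one. On that event,
\[
\T_n>z_n^+\ \Longrightarrow\ \tilde p_n<\alpha\ \Longrightarrow\ \T_n>z_n^-.
\]
Theorem \ref{th:joint} gives $P(\T_n>z_n^\pm)\to\alpha\mp\gamma$. Let $\gamma\to0$.

\medskip\noindent
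\textbf{Claim (b).}
Put $\Delta_n\equiv\max_{i\leq k}\W_i|\theta_i^*|$. Under $H_1$, Lemma \ref{lm:ident} gives an index $i$ with $\theta_i^*\neq0$. This coefficient does not depend on $n$, and $r_n\to0$, so $\Delta_n/r_n\to\infty$.

Now assume only that $\Delta_n/r_n\to\infty$. By Lemma \ref{lm:ident} and (\ref{basic}), $w_iE[S_{0,i}]=\sqrt n\,\W_i\theta_i^*$ and $|E[S_0]|_\infty\leq K\sqrt n$, while $E[S_1]=0$. Lemma \ref{lm:expand} therefore gives
\[
\T_n=\sqrt n\,\{\Delta_n+O_p(r_n)\},\qquad\T_{n,1}=O_p(\sqrt n\,r_n).
\]
Since $\sqrt n\,r_n\geq1/K$, we have $\T_n\overset p\to\infty$. Moreover $E[\tilde p_n]=P(\T_{n,1}>\T_n)\to0$, so $P(\tilde p_n\geq\alpha)\to0$ by Markov's inequality. \QED

\end{document}
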